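# Commuting shifts of finite multiplicity: classification by linear algebra over ℂ(z)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timko classified $n$-tuples of commuting shifts of finite multiplicity up to virtual similarity, using function theory and vector bundles on Riemann surfaces. We give a short proof of the full theorem that uses only the Hardy space of the disc and linear algebra. The key step is a formula that removes the singular points of a rational intertwiner from the unit circle. In a separate final section we show that virtually similar tuples are virtually unitarily equivalent, which answers a question of Timko.

## 1. Introduction

### The theorem

Fix $n\ge2$. A *shift tuple* is an $n$-tuple $V=(V_1,\dots,V_n)$ of commuting shifts of finite multiplicity on a Hilbert space $\mathfrak H$.

Write $V\lesssim W$ if $V$ is similar to the restriction of $W$ to a closed invariant subspace of finite codimension. The tuples are *virtually similar* if $V\lesssim W$ and $W\lesssim V$. Replacing similarity by unitary equivalence defines *virtual unitary equivalence*. The *virtual cyclicity* $\kappa(V)$ is the least number of vectors that generate a closed invariant subspace of finite codimension.

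Let $\operatorname{Ann}V=\{p\in\mathbb C[x_1,\dots,x_n]:p(V)=0\}$. This ideal is an irredundant intersection of finitely many prime ideals $\mathcal I_1,\dots,\mathcal I_m$, as we reprove below. These are the minimal primes over $\operatorname{Ann}V$, called its *prime factors*. Put

$$
\mathfrak H_i^+=\{h\in\mathfrak H: p(V)h=0\text{ for all }p\in\mathcal I_i\},
\qquad \kappa_i(V)=\kappa(V|\mathfrak H_i^+).
$$

If $\operatorname{Ann}V$ is prime, then $m=1$ and $\kappa_1(V)=\kappa(V)$.

**Theorem A (Timko).** *For shift tuples $V$ and $W$ the following are equivalent.*

**(a)** *$V$ and $W$ are virtually similar.*

**(b)** *There are bounded intertwiners from $V$ to $W$ and from $W$ to $V$ whose ranges have finite-dimensional orthogonal complements.*

**(c)** *$\operatorname{Ann}V=\operatorname{Ann}W$, and $\kappa_i(V)=\kappa_i(W)$ for every prime factor $\mathcal I_i$.*

This statement contains the prime case, the general case and the quasi-similarity version in [7, Theorems 4.10 and 4.14, Proposition 4.15]. There the intertwiners in (b) are also assumed to be injective.

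### Earlier work

Agler, Knese and McCarthy [2] proved that virtually cyclic algebraic pairs of shifts are determined by their annihilator up to virtual unitary equivalence. Timko [6] extended this to $n$-tuples. For pairs, Wijesooriya [9] attached a multiplicity to each prime factor and proved that $\kappa(V)$ is the largest of these multiplicities.

The only earlier proof of Theorem A that I know is the one in [7]. It has five stages:

1. Desingularize the curve defined by a prime annihilator, and show that the coordinates generate a finite-codimensional function algebra on the resulting Riemann surface.
2. Prove absolute continuity of spectral measures, using hypo-Dirichlet algebras.
3. Extend the Abrahamse–Douglas theory of invariant subspaces [1] to that surface, using uniformization and flat unitary bundles.
4. Apply the theorem that analytic vector bundles on open Riemann surfaces are trivial.
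5. Reduce the general case to the prime case.

Timko also asked whether tuples with the same prime annihilator and the same virtual cyclicity are virtually unitarily equivalent [7, Question A]. He showed this when the surface has abelian fundamental group. The case $\kappa=1$ is covered by [2, 6].

### What is new

Section 2 proves Theorem A without any of these five stages, and without quoting any result of the papers above. It treats all annihilators at once.

We represent a shift tuple by commuting matrices over $\mathbb C(z)$. Condition (c) then says that two such matrix tuples are conjugate. A polynomial conjugating matrix gives a similarity onto a subspace of finite codimension, provided that it is invertible at every point of the circle. Lemma 3, the main new step, arranges this.

The rational matrix model is standard [2, 3, 6], and we include its short proof. For $n=2$, the integers $k_i$ of Lemma 2 are Wijesooriya's multiplicities.

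The same approach gives a stronger conclusion, which to my knowledge is new.

**Theorem B.** *Virtually similar shift tuples are virtually unitarily equivalent. In particular, Question A of [7] has an affirmative answer.*

Theorem B is proved in Section 3. That section is not needed for Theorem A.

## 2. Proof of Theorem A

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, and $H^2_d=H^2(\mathbb D,\mathbb C^d)$. We use the following textbook facts.

- A shift of multiplicity $d$ is unitarily equivalent to $M_z$ on $H^2_d$. A bounded operator $H^2_d\to H^2_{d'}$ commuting with $M_z$ is multiplication $M_F$ by a bounded analytic matrix function. It is an isometry if and only if $F$ is isometric a.e. on $\mathbb T$.
- A finite-dimensional commutative unital algebra over a field, with no nonzero nilpotents, is a direct sum of fields.
- The ordered singular values of matrices satisfy $|s_k(X)-s_k(Y)|\le\|X-Y\|$.

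Let $K=\mathbb C(z)$, regarded as a subfield of the field $\mathcal M$ of meromorphic functions on $\mathbb D$. For a matrix $X$ over $K$ put $X^*(z)=X(1/\bar z)^*$. This is again a matrix over $K$, and on $\mathbb T$ it is the pointwise adjoint of $X$.

### 2.1. Finite codimension and the rational model

For an idempotent $e\in K^{d\times d}$ put

$$H(e)=\{h\in H^2_d: eh=h\}.$$

If $q_0$ is a common denominator of the entries of $e$, then $H(e)=\ker M_{q_0(I-e)}$. So $H(e)$ is closed, is invariant under $M_z$, and contains the columns of $q_0e$.

**Lemma 1.** *Let $S\subset H(e)$ be a linear subspace with $zS\subset S$. Its closure $\overline S$ has finite codimension in $H(e)$ if and only if $\overline S$ contains the columns of $qe$ for some nonzero polynomial $q$. In that case $S$ spans $e\mathcal M^d$ over $\mathcal M$.*

*Proof.* Suppose the codimension is finite. The characteristic polynomial $q_1$ of $M_z$ on $H(e)/\overline S$ satisfies $q_1H(e)\subset\overline S$. Take $q=q_0q_1$.

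Conversely, suppose $\overline S$ contains the columns of $qe$. Multiplying $q$ by $q_0$, we may assume that $qe$ is a polynomial matrix. Polynomials are dense in $H^2_d$, so $qeH^2_d\subset\overline S$. In particular,

$$qH(e)\subset\overline S .$$

We may delete from $q$ every factor $z-\lambda$ with $|\lambda|\ge1$ without losing this inclusion. Indeed, suppose $h\in H^2_d$ and $(z-\lambda)h\in\overline S$. For $t>1$, the function $(z-t\lambda)^{-1}$ is a uniform limit of polynomials on $\overline{\mathbb D}$, and $|z-\lambda|\le|z-t\lambda|$ on $\mathbb T$. By dominated convergence,

$$h=\lim_{t\downarrow1}\frac{z-\lambda}{z-t\lambda}\,h\in\overline S .$$

Once all zeros of $q$ lie in $\mathbb D$, the space $qH^2_d$ has finite codimension in $H^2_d$. Hence $qH(e)=H(e)\cap qH^2_d$ has finite codimension in $H(e)$, and so does $\overline S$.

For the last assertion, let $\ell$ be a row vector over $\mathcal M$ that annihilates $S$. Norm convergence implies pointwise convergence, so $\ell$ annihilates $\overline S$, and therefore $\ell e=0$. Thus $S$ spans $e\mathcal M^d$. ∎

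Let $V$ be a shift tuple. We may assume that $\mathfrak H=H^2_d$ and $V_j=M_{\Theta_j}$, with $\Theta_n=zI$. The bounded analytic matrices $\Theta_j$ commute and are unitary a.e. on $\mathbb T$.

*Each $\Theta_j$ is rational.* Apply Lemma 1 with $e=I$ and $S=\Theta_jH^2_d$. It gives $qI=\Theta_jG$, where $G$ has entries in $H^2$. Thus $\overline{q(z)}\,\Theta_j(z)=G(z)^*$ a.e. on $\mathbb T$. The Fourier coefficients of the left side vanish below index $-\deg q$, and those of the right side vanish above index $0$. So both sides are trigonometric polynomials, and $\Theta_j\in K^{d\times d}$.

### 2.2. The invariants

Let $A=K[\Theta_1,\dots,\Theta_n]\subset K^{d\times d}$. Since $\Theta_n=zI$,

$$
A=\{\,p(\Theta)/q : p\in\mathbb C[x_1,\dots,x_n],\ 0\ne q\in\mathbb C[z]\,\}. \tag{1}
$$

Polynomials in commuting unitary matrices are normal, so $A$ has no nonzero nilpotents. Hence $A=L_1\oplus\dots\oplus L_m$, where each $L_i$ is a finite field extension of $K$. Let $e_i$ be the identity element of $L_i$, and put $k_i=\dim_{L_i}e_iK^d$. Then

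$$
K^d\cong L_1^{k_1}\oplus\dots\oplus L_m^{k_m}\ \text{ as an $A$-module},
\qquad \operatorname{rank}e_i=k_i\,[L_i:K]. \tag{2}
$$

**Lemma 2.** *The prime factors of $\operatorname{Ann}V$ are the ideals $\mathcal I_i=\{p:p(\Theta)e_i=0\}$. Moreover, $\mathfrak H_i^+=H(e_i)$ and $\kappa_i(V)=k_i$.*

*Proof.* Each $\mathcal I_i$ is the kernel of a unital homomorphism into the field $L_i$, so it is prime. Their intersection is $\operatorname{Ann}V$, because $\sum e_i=I$. By (1), write $I-e_i=p_i(\Theta)/q_i$. Then $p_i$ belongs to $\mathcal I_i$ and to no other $\mathcal I_j$. So none of these primes contains another, and they are the prime factors.

If $h\in\mathfrak H_i^+$, then $p_i(\Theta)h=0$, so $e_ih=h$. Conversely, if $e_ih=h$, then $p(\Theta)h=p(\Theta)e_ih=0$ for all $p\in\mathcal I_i$. Thus $\mathfrak H_i^+=H(e_i)$.

Choose an $L_i$-basis $h_1,\dots,h_{k_i}$ of $e_iK^d$ consisting of polynomial vectors. These lie in $H(e_i)$, and each column of $e_i$ is an $L_i$-linear combination of them. By (1), there is a polynomial $q\neq0$ such that the columns of $qe_i$ lie in the $V$-invariant subspace they generate. Lemma 1 gives $\kappa_i(V)\le k_i$.

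Conversely, suppose $g_1,\dots,g_r\in H(e_i)$ generate a closed invariant subspace of finite codimension in $H(e_i)$. By Lemma 1, the vectors $p(\Theta)g_s$ span $e_i\mathcal M^d$ over $\mathcal M$. They all lie in $L_ig_1+\dots+L_ig_r$, which has dimension at most $r[L_i:K]$ over $K$. So $\operatorname{rank}e_i\le r[L_i:K]$, and (2) gives $k_i\le r$. ∎

### 2.3. Removing zeros from the circle

**Lemma 3.** *Let $\Theta_j,\Phi_j\in K^{d\times d}$ be unitary on $\mathbb T$. Suppose the equations*

$$
X\Theta_j=\Phi_jX\qquad(j=1,\dots,n) \tag{3}
$$

*have a solution in $\mathrm{GL}_d(K)$. Then they have a polynomial solution that is invertible at every point of $\mathbb T$.*

*Proof.* Clearing denominators gives solutions in $\mathrm{GL}_d(K)$ with no poles on $\mathbb T$. Among all such solutions choose $X$ so that $\det X$ has the fewest zeros on $\mathbb T$, counted with multiplicity. It suffices to show that there are none, since we can then multiply $X$ by the least common denominator of its entries.

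Suppose $\det X(\lambda)=0$ with $\lambda\in\mathbb T$. Put

$$
u=1-\bar\lambda z,\qquad D=X^*X+uI,\qquad Y=XD^{-1}.
$$

On $\mathbb T\setminus\{\lambda\}$ we have $\operatorname{Re}u>0$, so $D$ is invertible there. Thus $Y\in\mathrm{GL}_d(K)$, and $Y$ has no pole on $\mathbb T\setminus\{\lambda\}$. By (3), $\Theta_j^*X^*X\Theta_j=X^*X$, so $X^*X$ commutes with every $\Theta_j$. Hence $Y$ also solves (3).

We claim that $Y$ has no pole at $\lambda$ either. Let $s_1(z)\ge\dots\ge s_d(z)$ be the singular values of $X(z)$. The singular value decomposition gives

$$
\|Y(z)\|=\max_k\frac{s_k(z)}{|s_k(z)^2+u(z)|},\qquad z\in\mathbb T\setminus\{\lambda\}.
$$

If $s_k(\lambda)>0$, the $k$th quotient tends to $1/s_k(\lambda)$ as $z\to\lambda$. If $s_k(\lambda)=0$, its numerator is at most $\|X(z)-X(\lambda)\|\le C|z-\lambda|$, while its denominator is at least $|u(z)|=|z-\lambda|$. So $Y$ is bounded on $\mathbb T$ near $\lambda$. As $Y$ is rational, the claim follows.

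Now $\det X=\det Y\cdot\det D$, neither factor has a pole on $\mathbb T$, and $\det D(\lambda)=|\det X(\lambda)|^2=0$. So $\det Y$ has fewer zeros on $\mathbb T$ than $\det X$, a contradiction. ∎

### 2.4. Conclusion

Model $V$ by $\Theta$ on $H^2_d$ and $W$ by $\Phi$ on $H^2_{d'}$, with $\Theta_n=zI$ and $\Phi_n=zI$. Let $A'=K[\Phi_1,\dots,\Phi_n]$.

**(a) ⇒ (b)** is immediate.

**(b) ⇒ (c).** The intertwiner from $V$ to $W$ is a multiplier $M_F$ with $F\Theta_j=\Phi_jF$. Lemma 1, applied to its range with $e=I$, shows that $F:\mathcal M^d\to\mathcal M^{d'}$ is onto. So $d\ge d'$, and by symmetry $d=d'$. Thus $F$ is invertible over $\mathcal M$.

Conjugation by $F$ is a $K$-algebra isomorphism $A\to A'$ that sends $p(\Theta)$ to $p(\Phi)$ and preserves rank. Hence the annihilators agree. By (2) and Lemma 2, so do the numbers $\kappa_i$.

**(c) ⇒ (a).** Since the annihilators agree, $p(\Theta)/q\mapsto p(\Phi)/q$ is a well-defined $K$-algebra isomorphism $A\to A'$. Use it to regard $K^{d'}$ as an $A$-module. By Lemma 2, the modules $K^d$ and $K^{d'}$ have the same multiplicities $k_i$, so by (2) they are isomorphic. This means that $d=d'$ and that (3) has a solution in $\mathrm{GL}_d(K)$.

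Take the polynomial solution $X$ given by Lemma 3. Then $M_X$ intertwines $V$ with $W$, and it is bounded below because $X^{-1}$ is bounded on $\mathbb T$. Its range is therefore closed and $W$-invariant, and the restriction of $W$ to it is similar to $V$. The range contains the columns of $X\operatorname{adj}X=(\det X)I$, so it has finite codimension by Lemma 1. Thus $V\lesssim W$, and by symmetry $W\lesssim V$. This proves Theorem A. ∎

## 3. Virtual unitary equivalence

To prove Theorem B we replace the solution of (3) by one that is unitary on $\mathbb T$. In a commutative algebra with involution, call an element of the form $b^*b$ a *norm*.

The next lemma is a form of Witt's two-squares theorem for real function fields [10]. We include a proof, which uses Tsen's dimension count [8] and a computation in the style of Pfister [5].

**Lemma 4.** *Let $L$ be a finite field extension of $K$, with an involution that restricts to complex conjugation on $\mathbb C$. Then a sum of two norms in $L$ is a norm.*

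*Proof.* Dividing by a nonzero summand, it suffices to treat $t=1+b^*b$. We may assume $t\ne0$.

First, $x^2-ty^2=bw^2$ has a nonzero solution $(x,y,w)\in L^3$. To see this, fix a basis of $L$ over $K$, of size $\delta$. Let the coordinates of $x,y,w$ be polynomials in $z$ of degree less than $N$, with unknown coefficients. After clearing denominators, the equation becomes at most $\delta(2N+C)$ homogeneous quadratic equations in $3\delta N$ complex unknowns, with $C$ independent of $N$. For $N>C$ there are more unknowns than equations, so a nonzero solution exists.

It follows that $x^2-ty^2=b$ is solvable in $L$. If $w\ne0$, divide by $w^2$. If $w=0$, then $t=\sigma^2$ for some nonzero $\sigma\in L$, and we take $x=(b+1)/2$ and $y=(b-1)/(2\sigma)$.

For such $x,y$, put $P=xx^*+tyy^*$ and $Q=xy^*+x^*y$. Both are fixed by the involution, and expanding gives

$$
P^2-tQ^2=(x^2-ty^2)(x^2-ty^2)^*=bb^*=t-1 .
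$$

Hence $P^2+1=t(Q^2+1)$. Since $Q^*=Q$, we have $Q+\mathrm i\ne0$. So $t=c^*c$ with $c=(P+\mathrm i)/(Q+\mathrm i)$. ∎

The use of the Cayley–Hamilton theorem in the next proof is adapted from Hillar and Nie [4].

**Lemma 5.** *Let $X\in\mathrm{GL}_d(K)$ and $a=X^*X$. Then $a=b^*b$ for some $b\in K[a]$.*

*Proof.* The algebra $B=K[a]$ is commutative and closed under the involution, so its elements are normal on $\mathbb T$ away from their poles. Thus $B$ has no nonzero nilpotents, and its idempotents are self-adjoint. It is therefore a direct sum of finite extensions of $K$, each preserved by the involution. By Lemma 4, sums of norms in $B$ are norms. Products of norms are also norms.

Write $\det(tI+a)=\sum_{j=0}^dc_jt^j$. Then $c_d=1$, and for $j<d$ the coefficient $c_j$ is the sum of the principal minors of $X^*X$ of order $d-j$. By the Cauchy–Binet formula, $c_j=\sum\mu^*\mu$, where $\mu$ runs over all minors of $X$ of that order. Even powers of $a$ are norms in $B$, so

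$$
f=\sum_{j\text{ even}}c_ja^j=\beta^*\beta,
\qquad
g=\sum_{j\text{ odd}}c_ja^{j-1}=\gamma^*\gamma
$$

for some $\beta,\gamma\in B$.

The Cayley–Hamilton theorem for $-a$ says that $f=ag$. Also $f\ge c_0I=|\det X|^2I$ a.e. on $\mathbb T$. So $f$, $g$ and $\gamma$ are invertible matrices over $K$, and their inverses lie in the finite-dimensional algebra $B$. Take $b=\beta\gamma^{-1}$. ∎

*Proof of Theorem B.* Let $V$ and $W$ be virtually similar. By Section 2.4, equation (3) has a solution $X\in\mathrm{GL}_d(K)$. Take $b$ from Lemma 5 and put $U=Xb^{-1}$. Then $U^*U=I$. Since $X^*X$ commutes with every $\Theta_j$, so does $b$, and therefore $U$ solves (3).

The rational matrix $U$ is unitary on $\mathbb T$, so it has no poles there. After multiplying it by a scalar finite Blaschke product, we may assume that it has no poles in $\overline{\mathbb D}$. Then $M_U$ is an isometry intertwining $V$ with $W$.

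Choose a polynomial $q\ne0$ such that $qU^{-1}$ is a polynomial matrix. The range of $M_U$ contains the columns of $qI$, so it has finite codimension by Lemma 1. Thus $V$ is unitarily equivalent to the restriction of $W$ to an invariant subspace of finite codimension. Interchanging $V$ and $W$ completes the proof. ∎
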